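# Fusion and reflection positivity for the tau functions of the Dirac operator on the Poincaré disk

Claude

*Autonomous unpublished manuscript*

## Table of Contents

Introduction

§1 The Dirac operator with a variable mass
- The free Green function
- The response functions
- Moving the branching into the mass

§2 A renormalized determinant
- Estimates for potentials
- Definition of the determinant
- Collisions and separations
- Absence of zeros

§3 Variation of the determinant
- The current
- The first variation

§4 A single branch point
- Angular sectors
- The product over sectors

§5 The tau function
- Integrating the log derivative
- Clustering and fusion

§6 Reflection positivity
- The interaction of two half disks
- The Hilbert space

References

## Introduction

The subject of this paper is the $n$ point $\tau$-function that Palmer, Beatty and Tracy [13] (PBT below) attached to the massive Dirac operator on the Poincaré disk. It depends on branch points $a_1,\dots,a_n$ with monodromy $e^{2\pi i\lambda_j}$, where $0<|\lambda_j|<\frac12$, on a mass $m>0$, and on a real weight $k$. The main result of PBT is the formula

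$$d\log\tau=\sum_{j=1}^n\frac{\alpha_j\,da_j+\alpha_j^*\,d\bar a_j}{1-|a_j|^2},\tag{1}$$

where $\alpha_j$ and $\alpha_j^*$ are local expansion coefficients of certain branched solutions. For $n=2$ they express (1) through a Painlevé VI transcendent. They leave open how $\tau$ behaves when branch points collide or separate. They also ask whether the $\tau$-functions are Schwinger functions, and in particular whether they are Osterwalder–Schrader positive. We integrate (1) for every $n$ and use the result on both questions.

In §2 we define a renormalized determinant $Z(\nu)$ for signed measures $\nu$ on the disk. Put $t_{ij}=|a_i-a_j|/|1-\bar a_ia_j|$. Theorem 5.0 says that the solution of (1) which tends to 1 when all the points separate is

$$\tau(a;\lambda)=\prod_{i<j}t_{ij}^{2\lambda_i\lambda_j}\;\frac{Z\big(\sum_j\lambda_j\delta_{a_j}\big)}{\prod_jZ(\lambda_j\delta_{a_j})}.\tag{2}$$

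The right side is defined and positive for all $|\lambda_j|<1$. The useful feature of $Z$ is that it remains continuous when points collide. The constants in the short distance asymptotics therefore all come from the one point determinant. In §4 we find that this equals, up to the exponential of a linear function of $\lambda$,

$$V(\lambda)=\frac{\mathsf G(1+M+k+\lambda)\,\mathsf G(1+M-k-\lambda)}{\mathsf G(1+\lambda)\,\mathsf G(1-\lambda)\,\mathsf G(1+M+k)\,\mathsf G(1+M-k)},\qquad M=\sqrt{k^2+\frac{m^2}4},\tag{3}$$

where $\mathsf G$ is the Barnes function. Suppose that $a_1,\dots,a_r$ tend to one point $a$, at arbitrary relative rates, and put $\lambda=\lambda_1+\dots+\lambda_r$. We obtain the fusion rule

$$\tau(a_1,\dots,a_n)\sim\frac{V(\lambda)}{V(\lambda_1)\cdots V(\lambda_r)}\prod_{i<j\le r}t_{ij}^{2\lambda_i\lambda_j}\;\tau(a,a_{r+1},\dots,a_n),\tag{4}$$

in which $a$ carries the exponent $\lambda$. The hypothesis is that the positive exponents among $\lambda_1,\dots,\lambda_r$ sum to less than 1 and the negative ones to more than $-1$. The constant in (4) has poles at $\lambda=\pm1$, so this threshold cannot be raised. Theorem 5.1 gives the full statement, with simultaneous collisions and factorization at large distances.

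Finally, let $\vartheta$ reflect a configuration in a geodesic and change the signs of its exponents. Theorem 6.1 says that

$$\sum_{p,q}c_p\bar c_q\,\tau(\nu_p+\vartheta\nu_q)\ge0\tag{5}$$

holds for all configurations $\nu_p$ on one side of the geodesic if and only if $k=0$.

Earlier asymptotic results on the disk concern two points. For $k=0$, Doyon [6] derived the two point asymptotics and the function (3) by a formal calculation in angular quantization. Lisovyy [9] proved a Fredholm determinant formula and the long distance asymptotics for $n=2$. In [10] he found the short distance asymptotics up to a constant factor, and conjectured a Barnes function expression for that factor. Its, Lisovyy and Prokhorov [7] later computed the connection constant of Painlevé VI for generic monodromy. Their theorem excludes vanishing local exponents, and one exponent vanishes here. The case $n=2$ of (4) evaluates Lisovyy's constant for all parameters considered by PBT, without using the Painlevé equation. We know of no earlier proof of (2) or (4) on the disk for $n\ge3$, or of (5).

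In the Euclidean plane, determinant formulas for all $n$ are due to Palmer [12], and the two point constant to Basor and Tracy [3]. Bauerschmidt, Mason and Webb [4] identified the neutral planar $\tau$-functions with sine-Gordon correlations. They compare the log derivative of a renormalized partition function with Palmer's, and §5 follows the same plan.

Several other ideas are borrowed. Trading a gauge field for a chirally rotated mass is the mechanism behind Coleman's correspondence [5]. A third order regularized determinant with the two lowest terms renormalized by hand appears in Seiler [14]. Radial determinants have long been evaluated through Jost functions; see [1] for the hyperbolic plane. Reflection positivity of free Dirac Green functions on manifolds is treated by Jaffe and Ritter [8].

We do not treat collisions beyond the threshold above, and we prove no bounds there. We obtain the Hilbert space and Hamiltonian of Osterwalder and Schrader [11], but we do not construct real time fields.

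## §1 The Dirac Operator with a Variable Mass

**The free Green function.** We take the radius $R$ of PBT to be 1. The general case follows on replacing $z$ by $z/R$ and $m$ by $mR$. Write

$$\omega=1-|z|^2,\qquad d\mu=\omega^{-2}d^2z,\qquad B_a(z)=\frac{z-a}{1-\bar az}.$$

Let $d(x,y)$ be the distance for the metric $|dz|/\omega$. The function $t(x,y)=|B_y(x)|=\tanh d(x,y)$ also satisfies the triangle inequality. A circle of large radius $d$ has length of order $e^{2d}$. Lebesgue spaces and kernels refer to $d\mu$ unless we say otherwise.

The Dirac operator (1.14) of PBT is

$$D=\begin{bmatrix}0&K\\-K^*&0\end{bmatrix},\qquad K=2\omega^{\frac32-k}\,\partial\,\omega^{k-\frac12},\qquad -K^*=2\omega^{\frac32+k}\,\bar\partial\,\omega^{-k-\frac12}.\tag{1.1}$$

It is skew adjoint on $L^2$ with domain $H^1$, and it anticommutes with $\sigma=\mathrm{diag}(\sigma_1,\sigma_2)=\mathrm{diag}(1,-1)$. An orientation preserving isometry $g$ acts on spinors by composition with $g$, followed by multiplication of the components by $(g'/|g'|)^{k\pm\frac12}$. This action commutes with $D$ and $\sigma$. The conjugation $\mathcal C\psi=(\bar\psi_2,\bar\psi_1)$ changes $k$ to $-k$ and $\sigma$ to $-\sigma$.

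Let $G=(m-D)^{-1}=(m+D)(m^2-D^2)^{-1}$. If $i'$ denotes the index different from $i$, then

$$G_{ii}^*=G_{ii},\qquad G_{21}=-G_{12}^*,\qquad G_{ii}=m\,(G_{ii}^2+G_{ii'}G_{ii'}^*).\tag{1.2}$$

The kernel of $G$ is hypergeometric (PBT, §4). Each $|G_{ij}(x,y)|$ depends only on $d=d(x,y)$, and

$$G_{ii}=O(|\log d|),\quad G_{12}=O(d^{-1})\quad(d\to0),\qquad G=O(e^{-(1+2M)d})\quad(d\to\infty).\tag{1.3}$$

More precisely, $zG_{12}(z,0)=-\frac1{2\pi}+O(|z|^2\log|z|)$. By the Sobolev inequality and duality, $G$ maps $L^s$ to $L^2$ for $1<s\le2$.

Let $\mathcal S_s$ be the Schatten class. For a diagonal multiplication operator $f$ we have the Kato–Seiler–Simon bound

$$\|Gf\|_{\mathcal S_s}+\|fG\|_{\mathcal S_s}\le C_s\|f\|_{L^s},\qquad s>2.\tag{1.4}$$

Indeed, the Araki–Lieb–Thirring inequality [2] bounds $\mathrm{Tr}(|f|G^*G|f|)^{s/2}$ by $\mathrm{Tr}\,|f|^{s/2}(m^2-D^2)^{-s/2}|f|^{s/2}$. For $s>2$ the kernel of $(m^2-D^2)^{-s/2}$ is finite and constant on the diagonal.

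**The response functions.** Here is what we use from PBT. Let $0<|\lambda_i|<\frac12$ and write $B_i=B_{a_i}$. Near $a_i$, a solution of $(m-D)w=0$ with monodromy $e^{2\pi i\lambda_i}$ is a series in local solutions $w_{r+\lambda_i}$ and $w^*_{r-\lambda_i}$, with $r\in\mathbf Z+\frac12$. By (2.16), (2.18) and (2.22) of PBT,

$$\omega^{-k-\frac12}(w_l)_1=\frac{2}{m\,\Gamma(l+\frac12)}\,(B_i')^{k+\frac12}B_i^{\,l-\frac12}\big(1+O(|B_i|^2)\big),\qquad (w_l)_2=O(|B_i|^{l+\frac12}).\tag{1.5}$$

The solution $w_l^*$ is obtained by applying $\mathcal C$ to the $w_l$ of weight $-k$.

There is exactly one solution $W_j$ with these monodromies which is square integrable near $|z|=1$ and whose expansion at each $a_i$ is

$$W_j=\delta_{ij}\,w_{-\frac12+\lambda_i}+(\text{terms with }r\ge\tfrac12).\tag{1.6}$$

This is (3.22) of PBT. Let $\alpha_j(k,\lambda)$ be the coefficient of $w_{\frac12+\lambda_j}$ in the expansion of $W_j$ at $a_j$. Theorem 6.3 and (5.33) of PBT state that their $\tau$-function satisfies (1), with

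$$\alpha_j^*(k,\lambda)=\overline{\alpha_j(-k,-\lambda)}.\tag{1.7}$$

This determines $\tau$ up to a constant factor.

**Moving the branching into the mass.** For a real function $\varphi$ put

$$P=\mathrm{diag}(P_1,P_2)=me^{2\sigma\varphi},\qquad U=P-m.$$

For a compactly supported signed measure $\nu$, define its potential by

$$\varphi_\nu(x)=\int\ell(x,w)\,d\nu(w),\qquad \ell=\log t.$$

If $\nu=\sum\lambda_j\delta_{a_j}$ and $\beta=\prod B_j^{\lambda_j}$, then $|\beta|=e^{\varphi_\nu}$. Away from the branch points, (1.1) gives

$$(P-D)\chi=0\iff(m-D)\begin{bmatrix}\beta\chi_1\\ \bar\beta^{-1}\chi_2\end{bmatrix}=0.\tag{1.8}$$

Thus we may work with single valued spinors and the operator $P-D$.

For local calculations let $N=\mathrm{diag}(\omega^{\frac12+k},\omega^{\frac12-k})$. Then

$$P-D=2\omega^2N^{-1}LN^{-1},\qquad L=\begin{bmatrix}v_1&-\partial\\-\bar\partial&v_2\end{bmatrix},\qquad v_i=\tfrac12P_i\,\omega^{2\sigma_ik-1}.\tag{1.9}$$

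If $\varphi$ is bounded, then $P-D$ has strictly positive real part and so has an inverse $\mathcal G$. We write

$$\mathcal G(x,y)=\tfrac12N(x)S(x,y)N(y),$$

so that $S$ is the kernel of $L^{-1}$ with respect to $d^2y$. For $\varphi=0$ we call it $S^0$. The leading singularity of $S_{12}$ is $-1/(\pi(x-y))$.

## §2 A Renormalized Determinant

**Estimates for potentials.** Call a family of compactly supported signed measures $\nu=\nu^+-\nu^-$ *tame* if the total variations are bounded and there are $\delta>0$ and $\Lambda<1$ such that $\nu^+$ and $\nu^-$ each give mass at most $\Lambda$ to every open ball of radius $\delta$. We may suppose $\delta\le1$ and $\Lambda\ge\frac12$. Constants in this section are uniform over a tame family. Put

$$Y(x)=\int\big(t(x,w)^{-2\Lambda}-1\big)\,d|\nu|(w).$$

The integrand is of order $d^{-2\Lambda}$ at short distances and $e^{-2d}$ at long distances. By Minkowski's inequality, $Y$ is bounded in $L^p$ for $1<p<1/\Lambda$. We fix such a $p$ with $p\le\frac32$. Outside the $T$-neighborhood of the support of $\nu$, both $\sup Y$ and $\|Y\|_{L^p}$ tend to 0 uniformly as $T\to\infty$.

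**Lemma 2.0.** *Let $\varphi=\varphi_\nu$ and $h=d(x,y)$. Then*

$$e^{2|\varphi(x)|}-1\le CY(x),\tag{2.1}$$

$$e^{2|\varphi(x)-\varphi(y)|}-1\le C\big(hY(x)+hY(y)+h^2Y(x)Y(y)\big)\qquad\text{for }h\le\delta/2.\tag{2.2}$$

Proof. If $\kappa$ is a positive measure of mass at most $\Lambda$ and $u\ge0$, Jensen's inequality gives

$$\exp\Big(2\int u\,d\kappa\Big)\le1+\Lambda^{-1}\int(e^{2\Lambda u}-1)\,d\kappa.\tag{2.3}$$

Split $\nu$ into its near part, in the ball of radius $\delta$ about $x$, and its far part.

We have $\pm\varphi(x)\le\int|\ell(x,w)|\,d\nu^\mp(w)$. By (2.3) the near part contributes a factor at most $1+CY(x)$ to $e^{\pm2\varphi(x)}$. The far part contributes at most $1+C\min(1,Y(x))$. This proves (2.1).

For (2.2), the triangle inequality for $t$ gives

$$-\log\Big(1+\frac h{t(x,w)}\Big)\le\ell(x,w)-\ell(y,w)\le\log\Big(1+\frac h{t(y,w)}\Big).$$

Integrate the upper bound against the near part of $\nu^+$ and the lower bound against the near part of $\nu^-$. On the near part, $(1+h/t)^{2\Lambda}-1\le Ch(t^{-2\Lambda}-1)$. By (2.3), the near part therefore contributes a factor at most $(1+ChY(x))(1+ChY(y))$ to $e^{2\varphi(x)-2\varphi(y)}$. Since $|\nabla\ell|=2/\sinh2d$, the far part contributes at most $1+Ch\min(1,Y(x))$. Multiply these bounds, and then exchange $x$ and $y$. QED

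**Definition of the determinant.** Formally, $\det(P-D)/\det(m-D)$ equals

$$\det\nolimits_3(1+GU)\,\exp\big(\mathrm{Tr}\,GU-\tfrac12\mathrm{Tr}(GU)^2\big),$$

where $\det_3$ is the regularized determinant on $\mathcal S_3$ [15]. Both traces diverge. If one inserts the last identity of (1.2) into the first trace and discards the terms linear in $\varphi$, the divergences cancel. This motivates the following definition. With $E(s)=e^s-1-s$, put

$$\begin{aligned}Q(\varphi)={}&m^2\iint|G_{12}(x,y)|^2E\big(2\varphi(x)-2\varphi(y)\big)\,d\mu\,d\mu\\&+\sum_{i=1}^2\iint|G_{ii}(x,y)|^2\Big\{m^2E\big(2\sigma_i\varphi(x)\big)-\tfrac12U_i(x)U_i(y)\Big\}\,d\mu\,d\mu.\end{aligned}\tag{2.4}$$

Let $U^\pm$ be the positive and negative parts of $U$, and let $f^\pm=(U^\pm)^{1/2}$.

**Definition.** *For $\varphi=\varphi_\nu$ set*

$$A=(f^++f^-)\,G\,(f^+-f^-),\qquad Z(\nu)=\det\nolimits_3(1+A)\,e^{Q(\varphi)}.\tag{2.5}$$

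We check that this makes sense for tame $\nu$. If $W=e^{|s|}-1$, then $0\le E(s)\le\min(W,W^2)$. Also

$$E(s+s')=E(s)+E(s')+(e^s-1)(e^{s'}-1).\tag{2.6}$$

By (2.2), for $h\le\delta/2$ the first integrand in (2.4) is at most

$$C\big(h^{-1}Y(x)+h^{-1}Y(y)+Y(x)Y(y)\big).\tag{2.7}$$

By (1.3), Lemma 2.0 and (2.6), it is also at most

$$\kappa(h)\big(Y(x)^p+Y(y)^p+Y(x)Y(y)\big)\tag{2.8}$$

whenever $h>\delta/2$ or both points are at distance at least 1 from the support of $\nu$. Here $\kappa$ is a fixed radial kernel which vanishes at infinity and lies in $L^r$ for all $1\le r<\infty$. The other terms in (2.4) satisfy (2.8) everywhere. The function (2.7) is locally integrable, and (2.8) is integrable by Young's inequality. So $Q$ converges absolutely.

The operator $A$ is a signed sum of four terms $f^\pm Gf^\pm$. We have $f^-\le m^{1/2}$, and $f^\pm\le CY^{1/2}\in L^{2p}$. By (1.4), the three terms containing $f^-$ lie in $\mathcal S_{2p}\subset\mathcal S_3$. For the fourth term, (2.6) gives

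$$U_1^+(x)\,U_2^+(y)\le m^2E\big(2\varphi(x)-2\varphi(y)\big).$$

The squared kernel of $f^+Gf^+$ is therefore dominated by the integrands just estimated, and this term is Hilbert–Schmidt. Hence $A\in\mathcal S_3$.

By construction $Z$ is invariant under orientation preserving isometries. It is real, because $G^*=\sigma G\sigma$ and $\det_3$ is cyclic. The conjugation $\mathcal C$ then shows that

$$Z\text{ is unchanged by }(k,\nu)\to(-k,-\nu).\tag{2.9}$$

For bounded $\varphi$, cyclicity also gives $\det_3(1+A)=\det_3(1+GU)$.

**Collisions and separations.** One statement covers both kinds of limit.

**Proposition 2.1.** *For $e=1,\dots,r$, let $(\nu_{e,i})_{i\ge1}$ be a tame sequence, supported in a fixed compact set and converging weakly to $\nu_e$. Let $g_{e,i}$ be orientation preserving isometries with $d(g_{e,i}0,g_{e',i}0)\to\infty$ for $e\ne e'$. Then*

$$Z\Big(\sum_eg_{e,i}\nu_{e,i}\Big)\to\prod_eZ(\nu_e).$$

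*In particular $Z$ is continuous along tame, weakly convergent sequences supported in a fixed compact set.*

Proof. The sums are tame for large $i$, and the limits $\nu_e$ are tame. Let $\Omega$ be the union of the balls of radius $T$ about the points $g_{e,i}0$.

By (2.8) and the decay of $Y$, restricting the integrals (2.4) to $\Omega\times\Omega$ causes an error which tends to 0 as $T\to\infty$, uniformly in $i$. The same holds in $\mathcal S_3$ when $A$ is replaced by $1_\Omega A1_\Omega$. For $f^+Gf^+$ this is again (2.8). For the other three terms it follows from (1.4), since off $\Omega$ the functions $f^\pm$ are small in both $L^\infty$ and $L^{2p}$.

Now fix $T$ and let $i\to\infty$. The parts of $Q$ and $A$ which couple two different balls tend to 0 by (1.3), the latter in Hilbert–Schmidt norm.

Move the ball with index $e$ back to the origin. There the potentials converge to $\varphi_{\nu_e}$ in $L^1$, and we may pass to a subsequence converging almost everywhere. Since $Y$ is bounded in $L^{p'}$ for some $p'>p$, the majorants (2.7), (2.8) and $Y^p$ are uniformly integrable on compact sets. Vitali's theorem gives convergence of the restricted integrals (2.4), of the restriction of $f^+Gf^+$ in $\mathcal S_2$, and of the restrictions of $f^\pm$ in $L^{2p}$. The uniformly bounded multipliers $f^-$ converge strongly. With (1.4), this gives convergence of the other three terms in $\mathcal S_3$.

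Finally, $\det_3$ is multiplicative on direct sums and uniformly continuous on bounded subsets of $\mathcal S_3$. Letting $T\to\infty$ finishes the proof. QED

**Absence of zeros.**

**Proposition 2.2.** *If $\nu$ has a smooth density, or if $\nu=\sum\lambda_j\delta_{a_j}$ with distinct $a_j$ and $|\lambda_j|<1$, then $Z(\nu)>0$.*

Proof. The function $Z(s\nu)$ is real and continuous for $0\le s\le1$, and $Z(0)=1$. So it suffices to show that $1+A$ is injective. For smooth $\nu$ this follows from the invertibility of $P-D$.

For point masses, suppose $(1+A)\xi=0$ and put $\chi=G(f^+-f^-)\xi$. Then $\xi=-|U|^{1/2}\chi$, and $(P-D)\chi=0$ as a distribution. The source $(f^+-f^-)\xi$ is in $L^s$ with $\frac1s=\frac12+\frac1{2p}$. Hence $\chi\in L^2$, and $\chi\in W^{1,s}_{\rm loc}\subset L^{2p}_{\rm loc}$.

Near each $a_j$ one of $P_1,P_2$ is bounded. The equation then puts one component of $\chi$ in $H^1_{\rm loc}$, and so in $L^r_{\rm loc}$ for every finite $r$. It follows that $\chi_1\chi_2\in L^r_{\rm loc}$ for some $r>2$.

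Let $u\ge0$ be a smooth cutoff which vanishes near the $a_j$ and near the boundary. Skew symmetry of $D$ gives

$$\int u\,\bar\chi\cdot P\chi\,d\mu\le C\int|\nabla u|\,|\chi_1\chi_2|\,d\mu.$$

The right side tends to 0 as $u\to1$. Near $a_j$ this is because $\nabla u$ can be made small in the dual exponent $r'<2$. At infinity it is because $\chi\in L^2$. Thus $\chi=0$ and $\xi=0$. QED

## §3 Variation of the Determinant

**The current.** Suppose that $U\in L^q$ with $2<q\le3$, and that $1+GU$ is invertible on $L^2$. Let $G_y$ be the second column of $G(\cdot,y)$ and put

$$\zeta_y=-(1+GU)^{-1}GUG_y.$$

Then $G_y+\zeta_y$ is the second column of the Green function of $P-D$, and we continue to denote its entries by $\mathcal G$ and $S$. Define

$$J(x)=(S_{12}-S^0_{12})(x,x)=2\,\omega(x)^{-1}\zeta_{x,1}(x).\tag{3.1}$$

**Lemma 3.0.** *If one of $P_1,P_2$ is bounded near $x_0$, then $\zeta_{y,1}(x)$ is jointly continuous near $(x_0,x_0)$. If $U^{(i)}\to U$ in $L^q$ and the bound holds uniformly in $i$, then $J^{(i)}\to J$ uniformly near $x_0$.*

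Proof. For $r<2$ close to 2, the map $y\to G_y$ is continuous into $L^r$. So $UG_y$ depends continuously on $(y,U)$ in some $L^s$ with $1<s<2$. By (1.4), $\zeta_y$ depends continuously on $(y,U)$ in $L^2$. It satisfies

$$K\zeta_2=P_1\zeta_1+U_1G_{12}(\cdot,y),\qquad -K^*\zeta_1=P_2\zeta_2+U_2G_{22}(\cdot,y).$$

The right sides are locally in $L^s$ for some $s>1$. Elliptic regularity and the Sobolev inequality put $\zeta$ locally in $L^r$ for some $r>2$.

If $P_2$ is bounded, the second right side is now in $L^r$. If $P_1$ is bounded, the first right side is in every $L^s$ with $s<2$. Then $\zeta_2$ is in every $L^s$ with $s<\infty$, and the second right side is again in $L^r$ for some $r>2$.

In both cases $\zeta_1$ is bounded in a Hölder norm near $x_0$, uniformly in $y$ and $i$. Together with continuity in $L^2$, this proves both claims. QED

**The first variation.** Let $\mathcal X$ be the closure of the real functions in $C_0^\infty$ in the norm

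$$\sup_x e^{3d(0,x)/2}\big(|\varphi(x)|+|\nabla\varphi(x)|\big).$$

It contains $\varphi_\nu$ for every smooth $\nu$, and it embeds in $L^2\cap L^\infty$. By (1.4) and dominated convergence,

$$F(\varphi)=\log\det\nolimits_3(1+GU)+Q(\varphi)$$

is a real $C^1$ function on $\mathcal X$. For smooth $\nu$ we have $F(\varphi_\nu)=\log Z(\nu)$.

Suppose first that $\varphi,\eta\in C_0^\infty$. We claim that

$$F'(\varphi)\eta=\int\eta\rho\,d\mu,\qquad\rho(x)=2\sum_i\sigma_i\lim_{x'\to x}\big(P_i(x)\mathcal G_{ii}(x,x')-mG_{ii}(x,x')\big),\tag{3.2}$$

the limit being locally uniform.

Write $\mathcal G=G-GUG+GU\mathcal GUG$. The last term is locally a pseudodifferential operator of order $-3$, so its kernel is continuous. The derivative of $\log\det_3(1+GU)$ is $\mathrm{Tr}(2\sigma\eta P\,GU\mathcal GUG)$, which is exactly the contribution of this term to (3.2).

For the first two terms, (1.2) gives

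$$\begin{aligned}\big(P_i(G-GUG)_{ii}-mG_{ii}\big)(x,x')={}&\int G_{ii}(x,y)\big\{mU_i(x)-P_i(x)U_i(y)\big\}G_{ii}(y,x')\,d\mu(y)\\&+\int G_{ii'}(x,y)\big\{P_i(x)P_{i'}(y)-m^2\big\}\overline{G_{ii'}(x',y)}\,d\mu(y).\end{aligned}\tag{3.3}$$

Because $P_1P_2=m^2$, the second brace is $O(d(x,y))$. Both integrals are therefore continuous at $x'=x$. Set $x'=x$, multiply by $2\sigma_i\eta(x)$, sum over $i$ and integrate. The result is the derivative of (2.4), term by term. This proves (3.2).

We next express $\rho$ through $J$. Off the diagonal, the equations $LS=1$ and $SL=1$ give

$$(\bar\partial_x+\bar\partial_y)S_{12}(x,y)=v_2(x)S_{22}(x,y)-S_{11}(x,y)v_1(y).$$

Subtract the same equation for $S^0$, put $y=x+h$, and let $h\to0$. Moving a smooth factor from $y$ to $x$ on the right costs $O(|h|\log|h|)$. By Lemma 3.0 and (3.2) we obtain, as distributions,

$$\bar\partial J=-\tfrac12\,\omega^{-2}\rho.$$

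Since $\rho$ is real, the form $J\,dz+\bar J\,d\bar z$ is closed. Hence $J=\partial\Phi$ with $\Phi$ real, and $\Delta\Phi=-2\omega^{-2}\rho$ for the flat Laplacian $\Delta$.

Now $\mathcal G-G=-G(U-U\mathcal GU)G$, and $U$ has compact support. So (1.3) gives $\rho=O(\omega^{1+2M})$ and $J=O(\omega^{2M})$ at the boundary. The gradient of $\Phi$ thus vanishes on the unit circle, and we may normalize $\Phi$ to be zero there.

For a complex function $b\in C_0^\infty$ define the measure

$$[b]=-(\partial b+\bar\partial\bar b)\,d^2z.$$

Formula (3.2) extends by continuity to $\eta=\varphi_{[b]}$. This function is $O(\omega)$ and satisfies $\Delta\eta\,d^2z=2\pi[b]$. Green's formula has no boundary terms and gives $F'(\varphi)\eta=-\pi\int\Phi\,d[b]$. One more integration by parts yields (3.4) below for $\varphi\in C_0^\infty$. Both sides of (3.4) are continuous on $\mathcal X$, the right side by Lemma 3.0. We have proved:

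**Proposition 3.1.** *For $\varphi\in\mathcal X$ and $b\in C_0^\infty$,*

$$F'(\varphi)\,\varphi_{[b]}=-\pi\int(bJ+\bar b\bar J)\,d^2z.\tag{3.4}$$

## §4 A Single Branch Point

**Angular sectors.** In this section $n$ denotes an angular momentum, and $s=|z|^2$. If $\varphi$ is radial, then $P$ and $D$ preserve each sector

$$\chi=N\begin{bmatrix}z^nu_1(s)\\ \bar z^{-n-1}u_2(s)\end{bmatrix},\qquad n\in\mathbf Z.$$

The determinant $\det_3(1+A)$ is the product of its restrictions to the sectors. By Parseval's formula in the angles, the absolutely convergent integrals (2.4) are sums over the sectors. Thus $Z=\prod_nZ_n$, where $Z_n$ is defined by (2.4) and (2.5) with $G$ restricted to the sector $n$.

The conjugation $\mathcal C$ exchanges $n$ with $-n-1$ and $(k,\varphi)$ with $(-k,-\varphi)$. We may therefore suppose $n\ge0$. By (1.9), the equation $(P-D)\chi=0$ becomes

$$u_1'=s^{-n-1}v_2u_2,\qquad u_2'=s^nv_1u_1.\tag{4.1}$$

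Let $\varphi\in C_0^\infty$ be radial. Let $u$ be the solution with $u(0)=(1,0)$. Let $\hat u$ be the solution which agrees near $s=1$ with a fixed square integrable solution of the free system. The Wronskian $j_n(\varphi)=u_1\hat u_2-u_2\hat u_1$ does not depend on $s$. Differentiating the Wronskian of $\delta u$ and $\hat u$, we find

$$\delta j_n=\int_0^1\big(s^{-n-1}u_2\hat u_2\,\delta v_2-s^nu_1\hat u_1\,\delta v_1\big)\,ds.$$

By variation of parameters, the diagonal entries of the kernel of $L^{-1}$ in this sector, at coinciding points and with respect to $ds$, are

$$-s^nu_1\hat u_1/j_n\qquad\text{and}\qquad s^{-n-1}u_2\hat u_2/j_n.$$

Hence $\delta\log j_n$ is the integral over the diagonal of $\sum_i\delta P_i\,\mathcal G_{ii}$, taken in the sector.

The identities (1.2) hold in each sector, so (3.3) and (3.2) do too. There (3.2) says that the derivative of $\log Z_n$ at $\varphi$ is the derivative of $\log j_n$ at $\varphi$ minus its derivative at 0. Integrating along a ray,

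$$\log Z_n(\varphi)=\log\frac{j_n(\varphi)}{j_n(0)}-\frac d{d\lambda}\log j_n(\lambda\varphi)\Big|_{\lambda=0}.\tag{4.2}$$

Note that $j_n(\varphi)/j_n(0)$ is the limit as $s\to1$ of the ratio of $u_1$ to its free counterpart.

We extend (4.2) to $\varphi=\lambda\log|z|$ with $|\lambda|<1$. Take $\varphi_\epsilon=\lambda\,\theta_\epsilon(\log|z|)$, where $\theta_\epsilon$ is smooth, zero near 0 and constant near $-\infty$, with $0\le\theta_\epsilon'\le1$ and $\theta_\epsilon(x)\to x$. Every integrand in (2.4), and each of $f^\pm$, is dominated by its value for $\varphi$. The decomposition of $A$ in §2 then shows that $Z_n(\varphi_\epsilon)\to Z_n(\varphi)$.

The right side of (4.2) converges as well. Near $s=0$, (4.1) is the Volterra equation

$$u_1(s)=1+\int_0^s\frac{ds_1}{s_1}\int_0^{s_1}\Big(\frac{s_2}{s_1}\Big)^nv_2(s_1)v_1(s_2)\,u_1(s_2)\,ds_2,$$

and $|v_2(s_1)v_1(s_2)|\le C(s_1/s_2)^{|\lambda|}$ uniformly in $\epsilon$. Near $s=1$, use the variable $r=-\log\omega$ and the unknown $(\omega^ku_1,\omega^{-k}u_2)$. The coefficient matrix is then

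$$\begin{bmatrix}-k&m/2\\m/2&k\end{bmatrix}+O(e^{-r})$$

uniformly in $\epsilon$, and the constant part has eigenvalues $\pm M$. By Gronwall's inequality and dominated convergence, the coefficient of $e^{Mr}$ converges as $\epsilon\to0$. The convergence is locally uniform for complex $|\lambda|<1$, so the derivatives at $\lambda=0$ converge too.

**The product over sectors.** For $\varphi=\lambda\log|z|$ put $l=n+\lambda$. Eliminating $u_2$ from (4.1) gives

$$\big(s^{l+1}\omega^{2k+1}u_1'\big)'=\tfrac{m^2}4\,s^l\omega^{2k-1}u_1,$$

and the solution we need is

$$u_1=\omega^{M-k}\,{}_2F_1(M-k,\,1+l+M+k;\,1+l;\,s).$$

As $s\to1$,

$$u_1\sim\frac{\Gamma(2M)\,\Gamma(1+l)}{\Gamma(M-k)\,\Gamma(1+l+M+k)}\,\omega^{-M-k}.$$

Let $\psi=\Gamma'/\Gamma$. By (4.2), $\log Z_n$ vanishes to second order at $\lambda=0$, and

$$\frac{d^2}{d\lambda^2}\log Z_n=\psi'(1+n+\lambda)-\psi'(1+n+\lambda+M+k).$$

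This is $O(n^{-2})$, locally uniformly in $\lambda$. The relation $\mathsf G(1+x)=\Gamma(x)\mathsf G(x)$ makes the sum over $n$ telescope. Since $(\log\mathsf G)''(x)=\log x+o(1)$ for large $x$, we get

$$\sum_{n\ge0}\big\{\psi'(n+x)-\psi'(n+y)\big\}=(\log\mathsf G)''(y)-(\log\mathsf G)''(x).\tag{4.3}$$

The negative sectors give the same sum with $(k,\lambda)$ replaced by $(-k,-\lambda)$. Comparing with (3), we arrive at the one point formula.

**Theorem 4.0.** *For $|\lambda|<1$ and every $a$,*

$$Z(\lambda\delta_a)=V(\lambda)\,e^{-\lambda V'(0)}.$$

## §5 The Tau Function

**Integrating the log derivative.** For distinct $a_j$ and $|\lambda_j|<1$, define $\tau(a;\lambda)$ by (2). We also write $\tau(\nu)$, with $\nu=\sum\lambda_j\delta_{a_j}$, and we set $\tau(0)=1$.

**Theorem 5.0.** *The function $\tau(a;\lambda)$ is positive. It is invariant under orientation preserving isometries and under permutations of the pairs $(a_j,\lambda_j)$, and it tends to 1 when all mutual distances tend to infinity. If $0<|\lambda_j|<\frac12$ for all $j$, it satisfies (1). It is thus the $\tau$-function of PBT, normalized at infinite separation.*

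Proof. Everything but (1) follows from §2. We first show that

$$\partial_{a_j}\log Z(\nu)=-\pi\lambda_jJ(a_j).\tag{5.1}$$

Let $\nu_\epsilon$ be obtained by replacing each $\delta_{a_j}$ with a smooth probability measure $\eta_\epsilon(d(\cdot,a_j))\,d\mu$ supported in the ball of radius $\epsilon$. Since $\ell$ is subharmonic, the smoothed potential lies between $\ell(\cdot,a_j)$ and 0. It equals $\ell(\cdot,a_j)$ outside the ball.

As $|\lambda_j|<\frac12$, it follows that $U_\epsilon\to U$ in $L^q$ for some $q\in(2,3]$. Near each $a_j$, one of $P_1,P_2$ is uniformly bounded. By (1.4) and the proof of Proposition 2.1, the equality $\det_3(1+GU_\epsilon)=\det_3(1+A_\epsilon)$ persists in the limit. So $1+GU$ is invertible by Proposition 2.2, and Lemma 3.0 applies. All of this remains true if the branch points converge while $\epsilon\to0$, so the limits are locally uniform in $a$.

Move $a_j$ along a one parameter group of isometries with vector field $X\partial+\bar X\bar\partial$. The derivative of $\nu_\epsilon$ is $[b]$, with $b=\lambda_jX\eta_\epsilon\omega^{-2}$. By (3.4), the derivative of $\log Z(\nu_\epsilon)$ tends to $-\pi\lambda_j(XJ+\bar X\bar J)(a_j)$. This proves (5.1).

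Next take $\chi=G_{a_j}+\zeta_{a_j}$. By (1.8), $w=(\beta\chi_1,\bar\beta^{-1}\chi_2)$ is a branched solution of the Dirac equation, square integrable near the boundary. Consider its expansion at $a_i$. By (1.5), a term $w_{r+\lambda_i}$ with $r\le-\frac12$ would give an angular mode of $\chi_1$ of size $|B_i|^{r-\frac12}$. A term $w^*_{r-\lambda_i}$ would do the same for $\chi_2$. But $\chi$ is locally square integrable, apart from the simple pole of $\chi_1$ at $a_j$. So $w$ is a nonzero multiple of the function $W_j$ of (1.6).

Divide the first component of $w$ by $\omega^{k+\frac12}B_j^{\lambda_j}$ and use (1.5). The terms $w^*$ contribute $O(|B_j|^{1-2\lambda_j})=o(1)$. Matching the poles, we get

$$S_{12}(z,a_j)\prod_{i\ne j}\Big(\frac{B_i(z)}{B_i(a_j)}\Big)^{\lambda_i}=-\frac{B_j'(a_j)}\pi\Big(\frac{B_j'(z)}{B_j'(a_j)}\Big)^{k+\frac12}\Big\{\frac1{B_j(z)}+\frac{\alpha_j}{\lambda_j}+o(1)\Big\}.$$

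By covariance and the expansion of $G_{12}(z,0)$, the free kernel $S^0_{12}(z,a_j)$ equals the right side with the term $\alpha_j/\lambda_j$ omitted. Subtract, let $z\to a_j$, and use $B_j'(a_j)=(1-|a_j|^2)^{-1}$. The result is

$$\frac{\alpha_j}{1-|a_j|^2}=-\pi\lambda_jJ(a_j)+\sum_{i\ne j}\lambda_i\lambda_j\frac{B_i'(a_j)}{B_i(a_j)}.$$

By (5.1) and (2), the right side is $\partial_{a_j}\log\tau$. Since $\tau$ is real, the $d\bar a_j$ part of (1) follows from (1.7) and (2.9). QED

**Clustering and fusion.**

**Theorem 5.1.** *Let $|\lambda_j|<1$, and partition $\{1,\dots,n\}$ into groups $I$.*

*(1) If each group is moved by its own orientation preserving isometry, so that the distances between the groups tend to infinity, then*

$$\tau(a;\lambda)\to\prod_I\tau\Big(\sum_{j\in I}\lambda_j\delta_{a_j}\Big).$$

*(2) Suppose that in each group the positive $\lambda_j$ sum to less than 1 and the negative $\lambda_j$ sum to more than $-1$. Put $\lambda_I=\sum_{j\in I}\lambda_j$. If $a_j\to a_I$ for $j\in I$, where the points $a_I$ are distinct, then*

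$$\tau(a;\lambda)\prod_I\ \prod_{\substack{i<j\\ i,j\in I}}t_{ij}^{-2\lambda_i\lambda_j}\ \longrightarrow\ \tau\Big(\sum_I\lambda_I\delta_{a_I}\Big)\prod_I\frac{V(\lambda_I)}{\prod_{j\in I}V(\lambda_j)}.$$

*The limit is finite and positive.*

Proof. In case (1), $t_{ij}\to1$ for points in different groups, and $Z$ factorizes by Proposition 2.1.

In case (2) the hypothesis makes the measures tame. Proposition 2.1 gives $Z(\nu)\to Z(\sum\lambda_I\delta_{a_I})$, and this is positive by Proposition 2.2. By (2), the limit is $\tau(\sum\lambda_I\delta_{a_I})$ times $\prod_IZ(\lambda_I\delta_0)/\prod_jZ(\lambda_j\delta_0)$. Now apply Theorem 4.0. The exponential factors cancel because $\sum\lambda_I=\sum\lambda_j$. QED

Any two exponents allowed by PBT satisfy the hypothesis of (2). Their two point function, normalized to tend to 1 as $t=t_{12}\to1$, therefore obeys

$$\tau\sim\frac{V(\lambda_1+\lambda_2)}{V(\lambda_1)V(\lambda_2)}\,t^{2\lambda_1\lambda_2}\qquad(t\to0).$$

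The parameters of [10] are $z=\lambda_1$, $z'=\lambda_2$, $w=M+k$ and $w'=M-k-\lambda_1-\lambda_2$. For $k=0$ the constant is the one predicted in [6].

## §6 Reflection Positivity

**The interaction of two half disks.** Let $\Omega_\pm$ be the half disks $\pm\mathrm{Im}\,z>0$. Let $\vartheta\nu$ be the image of $-\nu$ under $z\to\bar z$. For $\nu_\pm$ supported in $\Omega_\pm$ put

$$\mathcal I(\nu_+,\nu_-)=\exp\Big(2\int\varphi_{\nu_-}\,d\nu_+\Big)\frac{Z(\nu_++\nu_-)}{Z(\nu_+)Z(\nu_-)}.$$

For point configurations, (2) gives

$$\tau(\nu_++\nu_-)=\tau(\nu_+)\,\tau(\nu_-)\,\mathcal I(\nu_+,\nu_-).\tag{6.1}$$

For the rest of this subsection $k=0$. We write $\mathcal I$ as an ordinary Fredholm determinant when $\nu_\pm=[b_\pm]$, with $b_\pm\in C_0^\infty(\Omega_\pm)$. Every smooth measure of total mass zero and compact support in $\Omega_\pm$ has this form.

Given $b$, put

$$c=-\pi\bar b,\qquad\mathcal A_b=2\omega\begin{bmatrix}0&c\\-\bar c&0\end{bmatrix},\qquad G^b=(m-D-\mathcal A_b)^{-1},\qquad T_b=\mathcal A_b(1-G\mathcal A_b)^{-1}.$$

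The inverses exist because $\mathcal A_b$ is skew adjoint. Since $T_b=\mathcal A_b+\mathcal A_bG^b\mathcal A_b$, the operator $T_b$ is localized on the support of $b$ on both sides.

Let $\varphi=\varphi_{[b]}$. Then $\bar\partial c+\partial\bar c=2\partial\bar\partial\varphi$, so $c=\partial\varphi+i\partial\xi$ for a real function $\xi$. From (1.1),

$$m-D-\mathcal A_b=e^{-\sigma\varphi-i\xi}(P-D)e^{-\sigma\varphi+i\xi}.$$

With $f_b=\varphi-i\xi$ this gives

$$G^b_{12}(x,y)=e^{f_b(x)-f_b(y)}\mathcal G_{12}(x,y),\qquad\partial f_b=2\partial\varphi-c,\qquad\bar\partial f_b=\bar c.\tag{6.2}$$

**Proposition 6.0.** *For $b_\pm\in C_0^\infty(\Omega_\pm)$,*

$$\mathcal I([b_+],[b_-])=\det(1-T_{b_+}GT_{b_-}G).$$

Proof. Abbreviate the subscripts and superscripts $b_\pm$ to $\pm$, and $b_++b_-$ to $+-$. The kernel of $G$ is smooth between the two supports, so $T_+GT_-$ is trace class. Both sides equal 1 when $b_+=0$. We compare their logarithmic derivatives under a variation $\dot b$ of $b_+$.

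Since $GT_-G=G^--G$, we have

$$1-T_+GT_-G=(1-\mathcal A_+G)^{-1}(1-\mathcal A_+G^-),$$

which is invertible. Also $\dot T_+=(1-\mathcal A_+G)^{-1}\mathcal A_{\dot b}(1-G\mathcal A_+)^{-1}$. The logarithmic derivative of the determinant is therefore

$$-\mathrm{Tr}\,\mathcal A_{\dot b}(1-G\mathcal A_+)^{-1}(G^--G)(1-\mathcal A_+G^-)^{-1}=-\mathrm{Tr}\,\mathcal A_{\dot b}\,(G^{+-}-G^+).\tag{6.3}$$

The kernel of $G^{+-}-G^+$ is smooth on $\Omega_+\times\Omega_+$, because the two differential operators agree on $\Omega_+$. There $f_-$ is holomorphic, with derivative $2\partial\varphi_-$. By (6.2) and (3.1), the $12$ entry of this kernel on the diagonal is $\frac12\omega\Sigma$, where

$$\Sigma=J^{+-}-J^+-\frac2\pi\,\partial\varphi_-.$$

The $21$ entry is $-\frac12\omega\bar\Sigma$, since $(G^b)^*=\sigma G^b\sigma$. Hence (6.3) equals

$$-\pi\int\big(\dot b\,\Sigma+\overline{\dot b\,\Sigma}\big)\,d^2z.$$

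By Proposition 3.1, the terms $J^{+-}-J^+$ give the derivative of $\log Z(\nu_++\nu_-)-\log Z(\nu_+)$. The remaining term gives $2\int\varphi_-\,d[\dot b]$. Their sum is the derivative of $\log\mathcal I$. QED

Now let

$$(\Theta\psi)(z)=\gamma_2\,\psi(\bar z),\qquad\gamma_2=\begin{bmatrix}0&-i\\i&0\end{bmatrix}.$$

This is a self adjoint unitary operator. Because $k=0$, it anticommutes with $D$, so $\Theta G\Theta=G^*$. Let $1_+$ be the indicator of $\Omega_+$. We claim that

$$\Pi=1_+\Theta G1_+\ge0,\qquad\Pi'=-1_+G\Theta1_+\ge0.\tag{6.4}$$

Take $u\in C_0^\infty(\Omega_+)$ and $\psi=Gu$. On $\Omega_+$ we have $(m+D)\Theta\psi=\Theta u=0$. Integrate by parts over $\Omega_+$. The circle $|z|=1$ contributes nothing, since $\omega^{-1/2}\psi=O(\omega^M)$. On the real axis the outward normal acts as $-\gamma_2$, and we find

$$\langle u,\Theta Gu\rangle=\int_{\Omega_+}\overline{(m-D)\psi}\cdot\Theta\psi\,d\mu=\int_{-1}^1|\psi(x)|^2\,\frac{dx}{1-x^2}\ge0.$$

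Replacing $D$ by $-D$ reverses the sign of the boundary term. Since $G\Theta=\Theta G^*$, this proves (6.4).

Let $b,b'\in C_0^\infty(\Omega_+)$, and put $b_-(z)=-\overline{b'(\bar z)}$. Then $[b_-]=\vartheta[b']$ and $\mathcal A_{b_-}=\Theta\mathcal A_{b'}^*\Theta$. Consequently $T_{b_-}=\Theta T_{b'}^*\Theta$, and Proposition 6.0 becomes

$$\mathcal I([b],\vartheta[b'])=\det(1+X_bX_{b'}^*)=\sum_{r\ge0}\mathrm{Tr}\,(\wedge^rX_b)(\wedge^rX_{b'})^*,\qquad X_b=\Pi^{1/2}T_b\,\Pi'^{1/2}.\tag{6.5}$$

Here $X_b$ is Hilbert–Schmidt, because $\Pi$ has a smooth kernel on compact subsets of $\Omega_+\times\Omega_+$. The right side of (6.5) is an inner product in a Fock space. It is therefore a positive semidefinite kernel in $(b,b')$.

**The Hilbert space.**

**Theorem 6.1.** *Let $k=0$. Let $\nu_1,\dots,\nu_r$ be finite configurations in $\Omega_+$, possibly empty, with exponents in $(-1,1)$. Then the matrix $\tau(\nu_p+\vartheta\nu_q)$ is positive semidefinite. For every $k\ne0$ this fails, already for one point configurations with exponents in $(-\frac12,\frac12)$.*

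Proof. Let $k=0$. The unitary map $\psi(z)\to(\psi_2(\bar z),\psi_1(\bar z))$ commutes with $D$ and reverses $\sigma$. Hence $Z(\vartheta\nu)=Z(\nu)$ and $\tau(\vartheta\nu)=\tau(\nu)$. By (6.1), it suffices to show that $\mathcal I(\nu_p,\vartheta\nu_q)$ is positive semidefinite. For smooth measures of mass zero this is (6.5).

Suppose next that the $\nu_p$ are smooth, with total masses $e_p$. Fix a smooth probability measure $\eta$ of compact support. Let $g_s$ be the translation through distance $s$ up the imaginary axis. For large $s$, the measures $\nu_p-e_pg_s\eta$ have mass zero and are supported in $\Omega_+$.

As $s\to\infty$, the compensating measure and its mirror image separate from each other and from the rest. By Proposition 2.1 their determinants factor out, and they cancel between the numerator and denominator of $\mathcal I$. Their contributions to the exponent tend to 0. So the matrices of the compensated measures converge to $\mathcal I(\nu_p,\vartheta\nu_q)$, which is thus positive semidefinite. Point configurations follow by smoothing, again by Proposition 2.1.

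Conversely, suppose that positivity holds for some $k$. A real positive semidefinite matrix is symmetric, so

$$\tau(\lambda\delta_a-\lambda'\delta_{\bar a})=\tau(\lambda'\delta_a-\lambda\delta_{\bar a}).$$

Let $a\to0$ and apply Theorem 5.1. The function $o(\lambda)=\log V(\lambda)-\log V(-\lambda)$ then satisfies $o(\lambda-\lambda')=o(\lambda)-o(\lambda')$, so it is linear near 0. By (3),

$$o'''(0)=2(\log\mathsf G)'''(1+M+k)-2(\log\mathsf G)'''(1+M-k).$$

By (4.3), $(\log\mathsf G)'''(y)=-\sum_{n\ge0}\psi''(n+y)$, which is strictly decreasing for $y>0$. Therefore $k=0$. QED

**Corollary 6.2.** *For $k=0$ there are a Hilbert space, a total set of vectors $\Psi_\nu$ indexed by the configurations in $\Omega_+$, and a self adjoint operator $H\ge0$, such that*

$$\langle\Psi_{\nu'},e^{-sH}\Psi_\nu\rangle=\tau(g_s\nu+\vartheta\nu'),\qquad s\ge0.$$

*The null space of $H$ is spanned by the vector $\Psi_0$ of the empty configuration.*

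Proof. We follow the construction of [11]. Theorem 6.1 supplies the inner product. By isometry invariance and the relation $\vartheta g_s=g_{-s}\vartheta$, the maps $\Psi_\nu\to\Psi_{g_s\nu}$ form a symmetric semigroup.

Its matrix elements are continuous in $s$, and they are bounded by Theorem 5.1(1). Repeated use of the Schwarz inequality then shows that the maps are well defined contractions. They therefore have the form $e^{-sH}$ with $H\ge0$.

By Theorem 5.1(1), the matrix elements tend as $s\to\infty$ to

$$\tau(\nu)\tau(\nu')=\langle\Psi_{\nu'},\Psi_0\rangle\langle\Psi_0,\Psi_\nu\rangle.$$

So $e^{-sH}$ tends weakly to the projection on $\Psi_0$. QED

## References

[1] J. Aguilera-Damia, A. Faraggi, L. A. Pando Zayas, V. Rathee, G. A. Silva, *Functional determinants of radial operators in $AdS_2$*, arXiv:1802.06789.

[2] H. Araki, *On an inequality of Lieb and Thirring*, Lett. Math. Phys. **19** (1990), 167–170.

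[3] E. L. Basor, C. A. Tracy, *Asymptotics of a tau-function and Toeplitz determinants with singular generating functions*, Int. J. Mod. Phys. A **7**, Suppl. 1A (1992), 83–107.

[4] R. Bauerschmidt, S. Mason, C. Webb, *Twisted Dirac operators and fractional correlations of the massless sine-Gordon model at the free fermion point*, arXiv:2508.14806.

[5] S. Coleman, *Quantum sine-Gordon equation as the massive Thirring model*, Phys. Rev. D **11** (1975), 2088–2097.

[6] B. Doyon, *Two-point correlation functions of scaling fields in the Dirac theory on the Poincaré disk*, Nucl. Phys. **B675** (2003), 607–630; arXiv:hep-th/0304190.

[7] A. R. Its, O. Lisovyy, A. Prokhorov, *Monodromy dependence and connection formulae for isomonodromic tau functions*, Duke Math. J. **167** (2018), 1347–1432; arXiv:1604.03082.

[8] A. Jaffe, G. Ritter, *Reflection positivity and monotonicity*, arXiv:0705.0712.

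[9] O. Lisovyy, *On Painlevé VI transcendents related to the Dirac operator on the hyperbolic disk*, J. Math. Phys. **49** (2008), 093507; arXiv:0710.5744.

[10] O. Lisovyy, *Dyson's constant for the hypergeometric kernel*, arXiv:0910.1914.

[11] K. Osterwalder, R. Schrader, *Axioms for Euclidean Green's functions*, Commun. Math. Phys. **31** (1973), 83–112.

[12] J. Palmer, *Tau functions for the Dirac operator in the Euclidean plane*, Pacific J. Math. **160** (1993), 259–342.

[13] J. Palmer, M. Beatty, C. A. Tracy, *Tau functions for the Dirac operator on the Poincaré disk*, Commun. Math. Phys. **165** (1994), 97–173; arXiv:hep-th/9309017. Equation numbers refer to the arXiv version.

[14] E. Seiler, *Schwinger functions for the Yukawa model in two dimensions with space-time cutoff*, Commun. Math. Phys. **42** (1975), 163–182.

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, Providence, 2005).
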